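\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\ad}{ad}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\hcat}{\widehat{\mathcal{C}}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
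\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\FT}{\mathbf{FT}}
\newcommand{\SBim}{\mathrm{SBim}}

\title[Diagonalization and projective space]{Categorical diagonalization and monoidal functors from projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky, Negu\c t and Rasmussen described diagonalizable complexes in a monoidal category by adjoint functors to and from the derived category of a projective space, assuming that the complex is invertible and that its algebra of eigenmaps is commutative. We construct such functors without the commutativity assumption, and prove that invertibility is automatic when the eigenvalues have distinct homological degrees. We show that the functor from projective space cannot be made monoidal in general, even under both assumptions. We then give a necessary and sufficient condition for a monoidal functor to exist at the dg level, and verify it for the full twist in the Soergel category.
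\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Elias and Hogancamp \cite{EH1} developed a method for diagonalizing a complex $F$ over a monoidal category $\cat$. Its input is a collection of maps from shifts of the unit to $F$, whose cones multiply to zero. Sections of a line bundle have this property exactly when they define a map to projective space. Gorsky, Negu\c t and Rasmussen made this analogy the main tool in their approach to Khovanov--Rozansky homology: by \cite[Theorem 1.6]{GNR}, diagonalizable objects correspond to adjoint functors $\iota^*,\iota_*$ between the derived category of $\PP^n$ and $K^b(\cat)$.

Their construction \cite[\S4.5, \S7.2]{GNR} assumes that $F$ is invertible and that the algebra
$$
R=\bigoplus_{k\ge 0}\Hom_{K^b(\cat)}(\one,F^k)
$$
is commutative, and it asserts that $\iota^*$ is monoidal. The purpose of this paper is to remove these assumptions and to determine when the last assertion holds. The difficulty is that $\iota^*$ is defined in \cite{GNR} by tensoring over $R$ with $\bigoplus F^k$. To do this with complexes, the eigenmaps must commute up to coherent homotopy, which is much more than the commutativity of $R$.

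\subsection{} Let $\cat$ be an idempotent complete monoidal category, linear over a field $\kk$ and not necessarily symmetric. Let $\Gamma$ be a lattice of shifts, each composed of an internal grading shift and an even homological shift. The case $\Gamma=0$ is allowed. We write $T$ for the torus with character lattice $\Gamma$, and $A$ for the $\Gamma$--graded endomorphism ring of $\one$. Fix $F\in K^b(\cat)$ and \textbf{eigenmaps}:
$$
\alpha_i:\lambda_i\one\longrightarrow F,\qquad \lambda_i\in\Gamma,\qquad C_i:=\Cone(\alpha_i),\qquad i=0,\ldots,n.
$$
We call $F$ \textbf{diagonalizable} if $C_0\otimes\cdots\otimes C_n\simeq 0$. The torus acts on $\PP^n_A$ so that the coordinates are equivariant maps $z_i:\lambda_i\CO\to\CO(1)$. Our first idea is to let $z_i$ act on $F^k$ by the \emph{average} of all the ways of inserting $\alpha_i$:
\begin{equation}
\label{eqn:average}
D_i=\frac1{k+1}\sum_{p=0}^k F^p\otimes\alpha_i\otimes F^{k-p}\ :\ \lambda_iF^k\longrightarrow F^{k+1}.
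\end{equation}
These chain maps commute strictly, whether or not $R$ is commutative.

\begin{theorem}
\label{thm:main}
Suppose that $\kk$ has characteristic $0$ and that $F$ is invertible. The following are equivalent:
\begin{itemize}
\item[(a)] $C_0\otimes\cdots\otimes C_n\simeq 0$.
\item[(b)] Every tensor product of the cones in which each $C_i$ occurs at least once is contractible.
\item[(c)] There is an exact $A$--linear functor
$$
\iota^*:\Perf_T(\PP^n_A)\longrightarrow K^b(\cat)
$$
which sends $\CO(k)$ to $F^k$ and $z_i:\lambda_i\CO(k)\to\CO(k+1)$ to $D_i$, for all $k\ge0$.
\end{itemize}
In this case $\iota^*$ can be chosen to have a right adjoint $\iota_*:K^b(\cat)\to D(\mathrm{QCoh}_T(\PP^n_A))$, in the sense that $\Hom(\iota^*M,X)\cong\Hom(M,\iota_*X)$ for perfect $M$. If $\Gamma$ consists of internal shifts, $A$ is Noetherian and the graded $A$--modules $\Hom(\one,X)$, $X\in\cat$, are finitely generated, then $\iota_*$ takes values in $D^b(\mathrm{Coh}_T(\PP^n_A))$.
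\end{theorem}

Some restriction on $\Gamma$ is needed in the last sentence: if $\Gamma$ contains the shift $[2]$, then the values of any right adjoint are periodic. The remaining assumption on $F$ can be dropped in the situation where categorical projectors are constructed \cite{EH1}, \cite[\S7.3]{GNR}.

\begin{theorem}
\label{thm:invertible}
Suppose that the $\lambda_i$ have pairwise distinct homological degrees, and that the product of $C_0,\ldots,C_n$ is contractible in every order. Then $F$ is invertible in $K^b(\cat)$.
\end{theorem}

\subsection{} One would like $\iota^*$ to be monoidal. This is false in general, even under the assumptions of \cite{GNR}.

\begin{theorem}
\label{thm:counter}
Let $\operatorname{char}\kk\ne2$. There is a category $\cat$ with finite dimensional graded morphism spaces, and an invertible diagonalizable $F\in K^b(\cat)$ with commutative algebra $R$, such that:
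\begin{itemize}
\item[(a)] for any $n$, no monoidal functor $\Perf_T(\PP^n_A)\to K^b(\cat)$ sends $\CO(1)$ to $F$ and induces the identity on $A$;
\item[(b)] $F$ has eigenmaps $\alpha_0,\alpha_1,\alpha_2$ with $C_0\otimes C_1\otimes C_2\simeq0$, but no exact monoidal functor $\Perf_T(\PP^2_\kk)\to K^b(\cat)$ sends $\CO(1)$ to $F$ and $z_i$ to $\alpha_i$.
\end{itemize}
\end{theorem}

To describe what is missing, fix a graded polynomial ring $A_0=\kk[x_1,\ldots,x_m]$ with a homomorphism to $A$. Introduce a variable $y_a$ of homological degree $2$ for each $x_j$ and each $z_i$. A \textbf{curved deformation} of the tensor algebra $\bigoplus_{k\ge0}F^k$ is a derivation $\delta$ deforming the differential, together with an element $c$ whose linear term in the $y_a$ has the coefficients $x_j$ and $\alpha_i$, such that:
\begin{equation}
\label{eqn:mc}
\delta^2=[c,-],\qquad \delta(c)=0.
\end{equation}
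A \textbf{central model} is a dg version of a monoidal functor with $\CO(k)\mapsto F^k$, $k\geq0$. Both notions are made precise in Subsection \ref{sub:definitions}.

\begin{theorem}
\label{thm:criterion}
Over any field, $F$ has a central model if and only if its tensor algebra has a curved deformation. If this holds and $F$ is diagonalizable, then there is an exact monoidal functor
$$
\iota^*:\Perf_T(\PP^n_{A_0})\longrightarrow K^b(\cat),\qquad \CO(1)\mapsto F,\quad z_i\mapsto\alpha_i,\quad x_j\mapsto x_j,
$$
with a right adjoint in the sense of Theorem \ref{thm:main}.
\end{theorem}

Equations \eqref{eqn:mc} can be solved under conditions that only involve homology.

\begin{theorem}
\label{thm:parity}
Let $F$ be invertible and diagonalizable. Suppose that:
\begin{itemize}
\item[(i)] there are no nonzero morphisms $\one\to F^k$ of odd homological degree, for any $k\ge0$;
\item[(ii)] some finite set of eigenmaps of $F$ has no nonzero common annihilator in $R$.
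\end{itemize}
Then a curved deformation exists, and so does the monoidal functor of Theorem \ref{thm:criterion}.
\end{theorem}

\begin{corollary}
\label{cor:ft}
Let $\FT\in K^b(\SBim_r)$ be the full twist on $r$ strands, over $\CC$, and let $A=\CC[x_1,\ldots,x_r]$. Any eigenmaps $\alpha_0,\ldots,\alpha_n$ which diagonalize $\FT$, such as those of \cite{EH2}, are induced by an exact monoidal functor $\Perf_T(\PP^n_A)\to K^b(\SBim_r)$.
\end{corollary}

\subsection{} For symmetric tensor categories, a universal property of $\PP^n$ was proved by Brandenburg \cite{Br}. In the non-symmetric setting, Elias and Hogancamp \cite{EH1} observed that the cones $C_i$ need not commute, and introduced a primary and a secondary obstruction whose vanishing makes their order irrelevant. The first two orders of \eqref{eqn:mc} are conditions of this kind, while Theorem \ref{thm:main} shows that for invertible $F$ the order is always irrelevant to diagonalizability. The infinite complexes in Section \ref{sec:invertible} are also taken from \cite{EH1}.

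The part of \eqref{eqn:mc} that involves only the $x_j$ is modeled on the $y$--ification of Gorsky and Hogancamp \cite{GH}. The Koszul duality between curved deformations and actions of polynomial rings is a known principle, see \cite{BKP}. Theorem \ref{thm:parity} is analogous to the construction of $E_2$--maps into even ring spectra \cite{CM,HW}; the new feature is that $F$ is not assumed to be central. Our proofs do not rely on these results.

Three limitations should be stated. We do not prove that the functor of Theorem \ref{thm:main} sends $\CO(k)$ to $F^k$ for negative $k$, although this is automatic for the monoidal functors of Theorem \ref{thm:criterion}. We prove the necessity of \eqref{eqn:mc} for dg monoidal functors, and not for functors that are only monoidal on triangulated categories. Finally, our results concern projective spaces, and do not decide the conjectures of \cite{GNR} on flag Hilbert schemes.

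\subsection{} The paper is organized as follows:
\begin{itemize}
\item In Section \ref{sec:categories}, we fix notation and study objects on which an eigenmap is nilpotent.
\item In Section \ref{sec:projective}, we prove Theorem \ref{thm:main}.
\item In Section \ref{sec:invertible}, we prove Theorem \ref{thm:invertible}.
\item In Section \ref{sec:example}, we present the example of Theorem \ref{thm:counter}.
\item In Section \ref{sec:monoidal}, we prove Theorems \ref{thm:criterion} and \ref{thm:parity} and Corollary \ref{cor:ft}.
\end{itemize}

\section{Categories and eigenmaps}
\label{sec:categories}

\subsection{Notations}
We take $\cat$ to be small and strictly monoidal, with $(\gamma X)\otimes Y=\gamma(X\otimes Y)=X\otimes\gamma Y$ for $\gamma\in\Gamma$. For complexes $X,Y$ we have the $\Gamma$--graded complex:
$$
\HOM(X,Y)=\bigoplus_{\gamma\in\Gamma}\Hom^\bullet(\gamma X,Y).
$$
All maps are homogeneous, and we usually omit their $\Gamma$--shifts. These shifts are even, so they cause no signs. All functors commute with $\Gamma$, compatibly with their monoidal structure if they have one. The ring $A=H^0\HOM(\one,\one)$ is commutative, and $a\in A$ acts on a complex $X$ by $a\otimes X$. We fix chain maps representing the $\alpha_i$. The category $K^b(\cat)$ is idempotent complete \cite[Theorem 2.8]{BS}.

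In the definition of $R=\bigoplus R_k$ we include the morphisms $\one\to F^k$ of all degrees in the group generated by $\Gamma$ and $[2]$. The product is $\otimes$, and we abbreviate $\alpha^{\otimes N}$ to $\alpha^N$.

\subsection{Invertible objects}
For the rest of this Section, $F$ is invertible. There is then an algebra automorphism $\sigma$ of $R$, defined by $F\otimes b=\sigma(b)\otimes F$ in $K^b(\cat)$.

\begin{lemma}
\label{lem:sigma}
For $b\in R_k$ and $b'\in R$ we have $b\otimes b'=\sigma^k(b')\otimes b$. For $\alpha,\beta\in R_1$, the product $\alpha\otimes\beta$ is fixed by $\sigma$ and central in $R$.
\end{lemma}

\begin{proof}
We have $b\otimes b'=(F^k\otimes b')\circ b=(\sigma^k(b')\otimes F^k)\circ b=\sigma^k(b')\otimes b$. Applying this twice gives $\alpha\otimes\beta=\sigma(\beta)\otimes\alpha=\sigma(\alpha)\otimes\sigma(\beta)$. An element fixed by $\sigma$ is central by the first formula.
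\end{proof}

In particular, $F\otimes\alpha_i^N=\alpha_i^N\otimes F$ for even $N$.

\subsection{Torsion objects}
Let $\CT\subset K^b(\cat)$ be the thick subcategory generated by the shifts of $F^k$ for $k\in\ZZ$. It is closed under $\otimes$. Define:
$$
\CT_i=\{X\in\CT\ :\ X\otimes\alpha_i^N=0\text{ in }K^b(\cat)\text{ for }N\gg0\}.
$$
These objects play the role of sheaves supported on the hyperplane $\{z_i=0\}$.

\begin{lemma}
\label{lem:ideal}
$\CT_i$ is a thick two-sided tensor ideal of $\CT$, and it contains $C_i$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_i$ and $C=C_i$. Clearly $\CT_i$ is closed under shifts, summands and left multiplication by $\CT$. It is closed under right multiplication by $F^{\pm1}$, because even powers of $\alpha$ commute with $F$. Let $X'\to X\to X''$ be a triangle such that $X'\otimes\alpha^N$ and $X''\otimes\alpha^N$ vanish, with $N$ even. Then $X\otimes\alpha^N$ factors through $X'\otimes F^N$, on which $\alpha^N$ vanishes. Hence $X\otimes\alpha^{2N}=0$. So $\CT_i$ is thick, and therefore also a right ideal.

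Consider the triangle $\one\xrightarrow{\alpha}F\xrightarrow{p}C\xrightarrow{\partial}\one[1]$. We have:
$$
(C\otimes\alpha^2)\circ p=(p\otimes F^2)\circ(F\otimes\alpha^2)=(p\otimes F^2)\circ(\alpha^2\otimes F)=0,
$$
$$
(\partial\otimes F^2)\circ(C\otimes\alpha^2)=\alpha^2[1]\circ\partial=0.
$$
By the second equation, $C\otimes\alpha^2=(p\otimes F^2)\circ g$ for some $g$. By the first one:
$$
C\otimes\alpha^4=(C\otimes F^2\otimes\alpha^2)\circ(C\otimes\alpha^2)=(C\otimes\alpha^2\otimes F^2)\circ(p\otimes F^2)\circ g=0.\qedhere
$$
\end{proof}

\begin{lemma}
\label{lem:empty}
If $C_0\otimes\cdots\otimes C_n\simeq0$, then $\CT_0\cap\cdots\cap\CT_n=0$.
\end{lemma}

\begin{proof}
Let $X$ lie in the intersection, and put $Y_j=X\otimes C_0\otimes\cdots\otimes C_{j-1}$. Then $Y_{n+1}\simeq0$. If $Y_{j+1}\simeq0$, then $Y_j\otimes\alpha_j$ is an isomorphism. Thus every $Y_j\otimes F^k$ is a shift of $Y_j$, and $Y_j\otimes\alpha_j^N$ is an isomorphism for all $N$. But $Y_j\in\CT_j$ by Lemma \ref{lem:ideal}, so $Y_j\simeq0$. By descending induction, $X=Y_0\simeq0$.
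\end{proof}

\section{The functor from projective space}
\label{sec:projective}

\subsection{Graded modules}
Let $S=A[z_0,\ldots,z_n]$, graded by $\Gamma$ and by the \textbf{weight}, that is, the degree in the $z_i$. Let $\CK$ be the homotopy category of bounded complexes of finite sums of the modules $\gamma S(k)$ with $k\ge0$. Let $\CK_0\subset\CK$ be the subcategory where only $0\le k\le n$ occur. Let $\CN\subset\CK$ be the triangulated subcategory generated by the shifts of the Koszul complexes:
$$
\Kos(k)=S(k)\otimes_S\bigotimes_{i=0}^n\left[S\xrightarrow{z_i}S(1)\right],\qquad k\ge0.
$$
We use Beilinson's theorem \cite{Be} in the following form. The sheaves $\gamma\CO(k)$ with $0\le k\le n$ are compact generators of $D(\mathrm{QCoh}_T(\PP^n_A))$, their morphisms are those of the modules $\gamma S(k)$, and there are no higher Ext groups between them. Hence $D(\mathrm{QCoh}_T(\PP^n_A))$ is the derived category of modules over the category formed by these sheaves, and $\Perf_T(\PP^n_A)$ is the idempotent completion of $\CK_0$.

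\begin{lemma}
\label{lem:quotient}
Sheafification identifies the tensor category $\Perf_T(\PP^n_A)$ with the idempotent completion of $\CK/\CN$.
\end{lemma}

\begin{proof}
The complex $\Kos(k)$ resolves $A(k+n+1)$, so $\Hom(\CK_0,\CN)=0$. It also expresses $S(k+n+1)$ through $S(k),\ldots,S(k+n)$, so $\CK_0$ and $\CN$ generate $\CK$. Therefore $\CK_0\to\CK/\CN$ is an equivalence. Sheafification is a tensor functor that kills $\CN$, and the claim follows from Beilinson's theorem.
\end{proof}

\subsection{Proving Theorem \ref{thm:main}}
The implication (b)$\Rightarrow$(a) is trivial. The implication (a)$\Rightarrow$(b) follows from Lemmas \ref{lem:ideal} and \ref{lem:empty}, since a product as in (b) lies in every $\CT_i$.

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(c)}]
By the interchange law, the composition $D_jD_i:F^k\to F^{k+2}$ is $\frac1{(k+1)(k+2)}$ times the sum over all ways to place $\alpha_i$ and $\alpha_j$ in two different positions out of $k+2$. This is symmetric in $i$ and $j$, so $D_iD_j=D_jD_i$ as chain maps. The $D_i$ also commute with $A$. Thus $S(k)\mapsto F^k$, $z_i\mapsto D_i$ is an $A$--linear functor to chain complexes. Taking total complexes extends it to an exact functor $\Psi:\CK\to K^b(\cat)$.

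Every summand of \eqref{eqn:average} has the same composition with $\alpha_i^l:\one\to F^l$, so:
$$
D_i\circ\alpha_i^l=\alpha_i^{l+1}.
$$
The cone of $\alpha_i^l$ is an iterated extension of the objects $F^p\otimes C_i$, and so lies in $\CT_i$. By the octahedral axiom, the cone of $D_i:F^l\to F^{l+1}$ lies in $\CT_i$ as well. For each $i$, the complex $\Psi(\Kos(k))$ is an iterated extension of shifts of such cones. It therefore lies in all the $\CT_i$, and vanishes by Lemma \ref{lem:empty}. By Lemma \ref{lem:quotient}, $\Psi$ induces the required functor $\iota^*$.

For a complex $X$, the assignment $\CO(k)\mapsto\HOM(F^k,X)$, $0\le k\le n$, is a dg module over Beilinson's category. Let $\iota_*X$ be the corresponding object of $D(\mathrm{QCoh}_T(\PP^n_A))$. For $M\in\CK_0$ the adjunction holds at the level of Hom complexes, by the Yoneda lemma, and it extends to summands. Under the finiteness assumptions, $\HOM(F^k,X)\simeq\HOM(\one,X\otimes F^{-k})$ has bounded and finitely generated cohomology. Beilinson's resolution of the diagonal builds $\iota_*X$ in finitely many steps from these complexes tensored with vector bundles. So $\iota_*X$ is bounded and coherent.
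\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)}]
Let $Q=C_0\otimes\cdots\otimes C_n$, and consider the exact functor $H=Q\otimes\iota^*(-)$. Call $M$ \emph{nilpotent} if, for all $i$ and all $k\ge0$, the functor $H$ kills $z_i^N:M(k)\to M(k+N)$ for $N\gg0$. Nilpotent objects are closed under shifts and cones, by the argument of Lemma \ref{lem:ideal}.

The line bundles $\CO(k)$ with $k\ge0$ are nilpotent. Indeed, $D_i^N:F^k\to F^{k+N}$ is a linear combination of maps which insert $N$ copies of $\alpha_i$ into $k+1$ gaps. In each of these maps, some gap receives $l\ge N/(k+1)$ copies. After tensoring with $Q$, the map factors through $Q\otimes F^p\otimes\alpha_i^l\otimes F^{k-p}$. This vanishes for large $N$, since $Q\otimes F^p\in\CT_i$.

Hence the objects $M_j=\bigotimes_{i<j}\Cone(z_i)$ are nilpotent, and $M_{n+1}=0$. Suppose that $H(M_{j+1}(k))=0$ for all $k\ge0$. Then $H$ sends each map $z_j:M_j(k)\to M_j(k+1)$ to an isomorphism, so nilpotence forces $H(M_j(k))=0$ for all $k\geq 0$. By descending induction, $Q=H(M_0)=0$.
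\end{proof}

\section{Invertibility}
\label{sec:invertible}

\subsection{Products of cones}
In this Section we do not assume that $F$ is invertible.

\begin{lemma}
\label{lem:subword}
If $C_{i_1}\otimes\cdots\otimes C_{i_m}\simeq0$, then every product of cones which contains this one as a subsequence is contractible.
\end{lemma}

\begin{proof}
Let $\CN_l$ be the triangulated subcategory of those $X$ with $C_{i_1}\otimes\cdots\otimes C_{i_l}\otimes X\simeq0$, so that $\CN_0=0$. We claim that $\CN_l$ is stable under $F\otimes-$, and hence under every $C_j\otimes-$. If this holds for $l-1$, then $\CN_{l-1}\subset\CN_l$. For $X\in\CN_l$ we have $C_{i_l}\otimes X\in\CN_{l-1}$, and the triangle $X\to F\otimes X\to C_{i_l}\otimes X$ shows that $F\otimes X\in\CN_l$.

Now read the longer product from right to left, starting with $\one\in\CN_m$. The factor $C_{i_l}$ maps $\CN_l$ to $\CN_{l-1}$, and the additional factors preserve every $\CN_l$.
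\end{proof}

\subsection{Proving Theorem \ref{thm:invertible}}
We work in the homotopy category $K^-(\cat)$ of bounded above complexes. Let $\CE_i$ be the subcategory of those $X$ with $C_i\otimes X\simeq0$.

\emph{Step 1: the $\CE_i$ generate $K^-(\cat)$.} Order each pair $\{i,j\}$ so that $u=\lambda_j\lambda_i^{-1}$ moves complexes towards degree $-\infty$. Consider the complex:
$$
W=\Cone\Big(\bigoplus_{l\ge0}u^l\one\longrightarrow\bigoplus_{l\ge0}u^l\lambda_i^{-1}F\Big),
$$
where $\alpha_i$ maps the $l$--th summand to the $l$--th, and $\alpha_j$ maps the $(l+1)$--th to the $l$--th. It is filtered by shifts of $C_i$. The subcomplex $W'$ obtained by omitting $u^0\one$ is filtered by shifts of $C_j$, and there is a triangle $W[-1]\to\one\to W'$.

Tensor these triangles over all pairs. We find that $\one$ is a finite iterated extension of products $P$, each having one factor $W[-1]$ or $W'$ for every pair. Such a $P$ is filtered by shifts of a product of cones, and this product contains at least one of $C_i,C_j$ for every pair. So there is an index $i$ such that it contains all $C_j$ with $j\ne i$. By Lemma \ref{lem:subword}, the complex $C_i\otimes P$ has a filtration with contractible quotients. This filtration is termwise split and finite in each homological degree. If $h$ is the sum of the contractions of the quotients, then $dh+hd$ is unipotent in each degree, so $C_i\otimes P\simeq0$. Therefore every $X$ is a finite iterated extension of objects $P\otimes X$, each of which lies in some $\CE_i$.

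\emph{Step 2: $F\otimes-$ is an equivalence.} Let $X\in\CE_i$ and $Y\in\CE_j$. Define endomorphisms:
$$
s=(\alpha_i\otimes X)^{-1}(\alpha_j\otimes X),\qquad t=(\alpha_j\otimes Y)^{-1}(\alpha_i\otimes Y).
$$
For $g:X\to Y$, the naturality of $\alpha_i\otimes-$ gives:
$$
F\otimes g=(\alpha_j\otimes Y)\circ tg\circ(\alpha_i\otimes X)^{-1},
$$
and the naturality of $\alpha_j\otimes-$ then gives $tgs=g$. So $g\mapsto tg$ is bijective on graded Hom spaces, and hence so is $g\mapsto F\otimes g$. By Step 1, $F\otimes-$ is fully faithful. Its essential image contains every $\CE_i$, so it is an equivalence.

\emph{Step 3: the inverse is bounded.} By Step 2 and its mirror image, $F$ has a two-sided inverse $G\in K^-(\cat)$. If $Y$ is concentrated in sufficiently negative degrees, then $\Hom(G,Y)\cong\Hom(\one,F\otimes Y)=0$. So for large $N$ the projection of $G$ onto its terms of degree $\le-N$ is null-homotopic. Hence $G$ is a retract of the bounded subcomplex of terms of degree $>-N$. As $K^b(\cat)$ is idempotent complete, $G$ is equivalent to a bounded complex. \qed

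\begin{remark}
Both hypotheses are needed. Let $\cat$ be the category of bimodules over $\kk\times\kk$, write $\one=e_0\oplus e_1$, and let $G=e_0Ge_1$ be simple. The object $F=\one\oplus G$, with $\alpha_0=\alpha_1$ the inclusion, has $C_0\simeq C_1\simeq G$ and $G\otimes G=0$. The object $F=e_0\oplus e_1[2]\oplus G$, with the two evident eigenmaps, has $C_0\otimes C_1\simeq0$ but $C_1\otimes C_0\not\simeq0$. Neither object is invertible.
\end{remark}

\section{Example: a twisted zigzag algebra}
\label{sec:example}

\subsection{The complex}
Let $Z$ be the algebra generated by orthogonal idempotents $e,e'$ with sum $1$, and by elements $a\in eZe'$, $b\in e'Ze$ and $\theta$ of degree $1$, subject to:
$$
aba=bab=0,\qquad\theta^2=0,\qquad\theta e=e\theta,\qquad\theta a=a\theta,\qquad\theta b=-b\theta.
$$
Put $x=ab$ and $\Theta=\kk[\theta]/(\theta^2)$. Then $Z$ is free over $\Theta$ with basis $e,e',a,b,ab,ba$. We have $\theta x=-x\theta$, and the element $f=\theta x$ is central. Let $\cat$ be the category of finite dimensional graded $Z$--bimodules, and let $\Gamma$ be generated by the grading shift and $[2]$. Then $A$ is the center of $Z$. Consider the bimodules:
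$$
B=\frac{Ze\otimes_\kk eZ}{(u\theta\otimes v-u\otimes\theta v)},\qquad B'=\frac{Ze\otimes_\kk eZ}{(u\theta\otimes v+u\otimes\theta v)}.
$$
Since $x$ anticommutes with $\theta$, the formula $d(u\otimes v)=ux\otimes v-u\otimes xv$ defines a map $B'\to B$. Define:
$$
F=\left[B'\xrightarrow{\ d\ }B\xrightarrow{\ u\otimes v\,\mapsto\,uv\ }Z\right]
$$
in homological degrees $-2,-1,0$. This is a twisted form of the square of a braid generator from \cite{KS}.

\begin{lemma}
\label{lem:center}
The central elements of $B'$ which are killed by $d$ are spanned by:
$$
\zeta=x\otimes e+e\otimes x+b\otimes a\qquad\text{and}\qquad f\zeta=-x\theta\otimes x.
$$
\end{lemma}

\begin{proof}
An element commuting with $e$ has the form:
$$
ec_1\otimes e+ec_2\otimes x+xc_3\otimes e+xc_4\otimes x+bc_5\otimes a,\qquad c_i\in\Theta.
$$
It commutes with $a$ and $b$ if and only if $c_1=0$ and $c_2=c_3=c_5$. Its image under $d$ is then $(c_2x-xc_2)\otimes x$, which vanishes if and only if $c_2\in\kk$. Finally, $\theta$ commutes with $\zeta$ and with $x\theta\otimes x$, while $\theta(x\otimes x)-(x\otimes x)\theta=-2x\theta\otimes x\ne0$.
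\end{proof}

Let $\alpha_0:\one\to F$ be the inclusion of the last term, and let $\alpha_1$ be the eigenmap $1\mapsto\zeta\in B'$. Then:
$$
C_0\simeq[B'\to B],\qquad C_1=[Z\to B'\to B\to Z].
$$

\begin{proposition}
\label{prop:example}
We have $C_0\otimes C_1\simeq0\simeq C_1\otimes C_0$. The complex $F$ is invertible and the algebra $R$ is commutative.
\end{proposition}

\begin{proof}
Both $eB'$ and $eB$ split as $(e\otimes eZ)\oplus(x\otimes eZ)$, as $(\Theta,Z)$--bimodules. The differentials of $eC_1$ satisfy:
$$
v\mapsto x\otimes v+e\otimes xv,\qquad e\otimes v\mapsto x\otimes v-e\otimes xv,\qquad e\otimes v\mapsto v.
$$
They pair off the six summands by isomorphisms, so $eC_1$ is contractible by Gaussian elimination. Hence $B\otimes C_1$ and $B'\otimes C_1$ are contractible, and so is $C_0\otimes C_1$. The same argument for $C_1e$ gives $C_1\otimes C_0\simeq0$. By Theorem \ref{thm:invertible}, $F$ is invertible.

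For $k\geq1$, consider the triangle $F^{k-1}\to F^k\to C_0\otimes F^{k-1}$. The map $C_0\otimes\alpha_1^{k-1}$ identifies a shift of $C_0$ with the last term. By Lemma \ref{lem:center}, every morphism $\one\to C_0$ of even homological degree comes from $A\alpha_1$. Therefore $R_k=\alpha_0\otimes R_{k-1}+A\alpha_1^k$, and $R$ is generated by $A,\alpha_0,\alpha_1$. The subalgebra $A$ is central by Lemma \ref{lem:sigma}.

The center of $Z$ is $\kk$ in degree $0$, so $\sigma(\alpha_0)$ is a multiple of $\alpha_0$. Moreover $\alpha_0^2=\sigma(\alpha_0)\otimes\alpha_0$. This element is nonzero, since it acts as the identity on the simple module at $e'$. Hence $\sigma(\alpha_0)=\alpha_0$, and $\alpha_1\otimes\alpha_0=\alpha_0\otimes\alpha_1$ by Lemma \ref{lem:sigma}.
\end{proof}

\subsection{The obstruction}

\begin{lemma}
\label{lem:leftright}
For $X=F$ and for $X=C_0$, the maps $f\otimes X$ and $X\otimes f$ are not homotopic.
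\end{lemma}

\begin{proof}
Apply $-\otimes_ZZe'$. We obtain complexes of left modules:
$$
Fe'=\left[Ze\xrightarrow{\cdot x}Ze\xrightarrow{\cdot a}Ze'\right],\qquad C_0e'\simeq\left[Ze\xrightarrow{\cdot x}Ze\right].
$$
The map $X\otimes f$ becomes zero, as $e'f=0$. The map $f\otimes X$ becomes multiplication by $f$ on the copies of $Ze$, and zero on $Ze'$. A null-homotopy on $Fe'$ consists of $p\in eZe$ and $r\in e'Ze=b\Theta$ with:
$$
xp=f,\qquad px+ar=f,\qquad ra=0.
$$
The last equation forces $r=0$. So for both complexes we need $xp=f=px$. If $p\equiv p_0+p_1\theta$ modulo $x\Theta$, with $p_0,p_1\in\kk$, then $xp=p_0x-p_1f$ and $px=p_0x+p_1f$. This is impossible when $\operatorname{char}\kk\ne2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The properties of $F$ are given by Proposition \ref{prop:example}. On $\PP^n_A$ we have $f\otimes\CO(1)=\CO(1)\otimes f$. A functor as in (a) would give $f\otimes F=F\otimes f$, contrary to Lemma \ref{lem:leftright}.

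For (b), take $\alpha_2=\alpha_1\circ f$, and let $M=\Cone(z_0)$. The symmetry $\CO(1)\otimes M\cong M\otimes\CO(1)$ carries $z_i\otimes M$ to $M\otimes z_i$. A functor as in (b) would give an isomorphism $g:F\otimes C_0\to C_0\otimes F$ with $g\circ(\alpha_i\otimes C_0)=C_0\otimes\alpha_i$ for $i=1,2$. Then:
$$
(C_0\otimes\alpha_1)\circ(f\otimes C_0)=g\circ(\alpha_2\otimes C_0)=(C_0\otimes\alpha_1)\circ(C_0\otimes f).
$$
Since $C_0\otimes\alpha_1$ is an isomorphism, this again contradicts Lemma \ref{lem:leftright}.
\end{proof}

\section{Monoidal structures}
\label{sec:monoidal}

\subsection{Central models and curved deformations}
\label{sub:definitions}
From now on $S=A_0[z_0,\ldots,z_n]$, where the $x_j$ have internal degrees, and $\CK,\CN$ are defined over $A_0$. We write $s_a$ for the variables $x_j$ and $z_i$, and $\epsilon_a\in\{0,1\}$ for their weights. The corresponding chain maps $x_j$ and $\alpha_i$ are denoted by $\phi_a:\one\to F^{\epsilon_a}$.

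Let $\hcat$ be the category of $\kk$--linear functors from $\cat^{\mathrm{op}}$ to vector spaces, with Day convolution. It contains $\cat$ as a full monoidal subcategory of projective objects, so $K^b(\cat)$ is a full subcategory of its derived category. Limits, colimits and cohomology in $\hcat$ are computed objectwise.

An \emph{element} of an algebra in complexes over $\hcat$ is a homogeneous map from $\one$ to it, not necessarily closed. Brackets are graded commutators, and $\ad c=[c,-]$. The tensor algebra $F^\bullet=\bigoplus_{k\ge0}F^k$ is graded by the weight $k$. A derivation of $F^\bullet$ vanishes on $F^0$, and is freely determined by its restriction to $F$.

\begin{definition}
\label{def:model}
A \textbf{central model} is a weight graded dg algebra $\CA=\bigoplus_{k\ge0}\CA_k$ in complexes over $\hcat$, with an action of $S$ for which the product is bilinear, and a map of graded dg algebras $\psi_0:F^\bullet\to\CA$. We require that $\psi_0$ be a quasi-isomorphism, and that $s_a\cdot1$ be homotopic to $\psi_0(\phi_a)$ for all $a$.
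\end{definition}

Such an algebra is the same thing as a lax monoidal dg functor $S(k)\mapsto\CA_k$. The conditions say that it takes the prescribed values, and is strong monoidal up to quasi-isomorphism.

Let $y_a$ be commuting variables of homological degree $2$, with weight and $\Gamma$--degree opposite to those of $s_a$. The \textbf{order} of a monomial is its number of letters. A subscript $r$ will denote the part of order $r$ of a series.

\begin{definition}
\label{def:curved}
A \textbf{curved deformation} is a pair of formal series:
$$
\delta=d+\sum_{|\mu|\ge1}h_\mu y^\mu,\qquad c=\sum_a\phi_ay_a+\sum_{|\mu|\ge2}c_\mu y^\mu,
$$
where the $h_\mu$ are derivations and the $c_\mu$ are elements of $F^\bullet$, which satisfy \eqref{eqn:mc}. The series have homological degrees $1$ and $2$, and their weight and $\Gamma$--degree are zero.
\end{definition}

In order $1$, equations \eqref{eqn:mc} say that $h_a$ is a homotopy between $\phi_a\otimes F$ and $F\otimes\phi_a$. By Lemma \ref{lem:leftright}, this already fails for the example of Section \ref{sec:example} when $\phi_a=f$. For arbitrary series $\delta$ and $c$ of the above form, put $\Omega=\delta^2-\ad c$ and $\omega=\delta(c)$. Then $\Omega$ is a derivation, and we have the Bianchi identities:
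\begin{equation}
\label{eqn:bianchi}
\delta(\omega)=\Omega(c),\qquad[\delta,\Omega]=-\ad\omega.
\end{equation}

\subsection{From central models to monoidal functors}
The following is the last statement of Theorem \ref{thm:criterion}.

\begin{proposition}
If $F$ is diagonalizable and has a central model, then there is an exact monoidal functor $\iota^*:\Perf_T(\PP^n_{A_0})\to K^b(\cat)$ with $\CO(1)\mapsto F$ and $s_a\mapsto\phi_a$. It has a right adjoint.
\end{proposition}

\begin{proof}
For $M\in\CK$, let $\CA(M)$ be the weight zero part of $M\otimes_S\CA$. It is a finite iterated extension of shifts of the $\CA_k$. So it receives a quasi-isomorphism from some $\iota^*M\in K^b(\cat)$, which is unique up to unique isomorphism. This defines an exact functor on $\CK$.

Since the product of $\CA$ is $S$--bilinear, it induces natural, associative and unital maps $\CA(M)\otimes\CA(M')\to\CA(M\otimes_SM')$. They lift uniquely to maps:
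$$
\iota^*M\otimes\iota^*M'\longrightarrow\iota^*(M\otimes_SM').
$$
These are isomorphisms for $M=S(k)$ and $M'=S(l)$, because $\psi_0$ is multiplicative. They commute with cones in each variable, so they are isomorphisms for all $M,M'$. Thus $\iota^*$ is monoidal, and:
$$
\iota^*\Kos(k)\cong F^k\otimes C_0\otimes\cdots\otimes C_n\simeq0.
$$
By Lemma \ref{lem:quotient}, $\iota^*$ descends to $\Perf_T(\PP^n_{A_0})$. The right adjoint is constructed as in Section \ref{sec:projective}, from the module $\CO(k)\mapsto\mathrm{RHOM}(\CA_k,X)$.
\end{proof}

\subsection{From curved deformations to central models}
Suppose that $(\delta,c)$ is a curved deformation. We construct a central model in three steps.

\emph{Step 1: removing the curvature.} Let $K=\kk[y]\otimes\wedge[\eta]$, where $\eta_a$ has homological degree $1$ and the same other degrees as $y_a$. Put $\partial\eta_a=y_a$. The order of a monomial now counts both $y$'s and $\eta$'s, and $K_r$ is acyclic for $r>0$. We claim that there is a series $\tau=-\sum\phi_a\eta_a+(\text{higher order})$ of elements of $F^\bullet\otimes K$, of homological degree $1$ and other degrees $0$, such that:
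\begin{equation}
\label{eqn:tau}
\kappa:=c+(\delta+\partial)\tau+\tau^2=0.
\end{equation}
The equation holds in order $1$. For any $\tau$, equations \eqref{eqn:mc} imply $(\delta+\partial+\ad\tau)\kappa=0$. So if $\kappa$ vanishes in orders less than $r$, then $\kappa_r$ is a cycle in the acyclic complex $\HOM(\one,F^\bullet)\otimes K_r$. We can then choose $\tau_r$ so that $\kappa_r=0$.

\emph{Step 2: the algebra.} Adjoin to $K\otimes S$ anticommuting variables $\eta_a^*$ of square zero. They have homological degree $-1$ and the same other degrees as $s_a$, and they satisfy $[\eta_a,\eta^*_b]=\delta_{ab}$. The resulting algebra $E$ equals $K\otimes S\otimes\wedge[\eta^*]$ as a vector space, and $S$ and $\kk[y]$ are central in it. The element:
$$
\rho=\sum_a(y_a\eta_a^*+s_a\eta_a)
$$
has the central square $\sum s_ay_a$. So $\ad\rho$ is a differential on $E$. It restricts to $\partial$ on $K$, and sends $\eta_a^*$ to $s_a$. Put $F^{\le N}=F^\bullet/\bigoplus_{k>N}F^k$, and define:
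$$
\CA^{(N)}=F^{\le N}\otimes E,\qquad \mathfrak d=\delta+\ad\rho+\ad\tau.
$$
Only finitely many terms of $\delta$ and $\tau$ act on $F^{\le N}$. Indeed, such a term has at most $N$ letters of weight $-1$. Each letter of weight $0$ lowers the homological degree of the coefficient, and $F^{\le N}$ is bounded. Since $\delta(\rho)=0$ and $[\rho,\tau]=\partial\tau$, we have $\mathfrak d^2=\ad\kappa=0$. Thus $\CA^{(N)}$ is a dg algebra in which $S$ is central. It contains the dg subalgebra $\CB^{(N)}=F^{\le N}\otimes K$, and we have maps of dg algebras:
\begin{equation}
\label{eqn:zigzag}
F^{\le N}\longleftarrow\CB^{(N)}\longrightarrow\CA^{(N)},
\end{equation}
where the first map sets $y=\eta=0$.

\emph{Step 3: both maps are quasi-isomorphisms.} Filter $\CB^{(N)}$ by order. The quotients are $F^{\le N}\otimes K_r$ with the differential $d+\partial$, and they are acyclic for $r>0$. In a fixed weight and homological degree only finitely many $r$ occur, by the count in Step 2. This proves the claim for the first map.

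Give $\CA^{(N)}$ the increasing filtration by the number $p$ of letters $s_a$ and $\eta^*_a$. Commuting $\tau$ past an $\eta_a^*$ produces only terms with smaller $p$. So the quotients are the tensor products of complexes:
$$
\CB^{(N)}\otimes(S\otimes\wedge[\eta^*])_p.
$$
The second factor is a piece of a Koszul complex, which is acyclic for $p>0$. This proves the claim for the second map.

Let $\CA$ and $\CB$ be the inverse limits over $N$, taken in each weight $k\ge0$. The transition maps are surjective, so \eqref{eqn:zigzag} gives quasi-isomorphisms $F^\bullet\leftarrow\CB\to\CA$, of which the first is surjective. As $F$ is a bounded complex of projectives, its identity lifts to a chain map $F\to\CB$. This extends to an algebra section $F^\bullet\to\CB$. Let $\psi_0$ be its composition with $\CB\to\CA$. Finally:
$$
\mathfrak d(\eta^*_a)=s_a+[\tau,\eta^*_a],
$$
and $-[\tau,\eta_a^*]$ is a cycle of $\CB$ whose image in $F^\bullet$ is $\phi_a$. So $s_a\cdot1$ is homotopic to $\psi_0(\phi_a)$, and $\CA$ is a central model.

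\subsection{From central models to curved deformations}
Conversely, let $(\CA,\psi_0)$ be a central model, and put $w=\sum s_ay_a$. We construct $\delta$ and $c$ order by order, together with two more series in $y$. These are an algebra map $\psi=\psi_0+\cdots$ from $F^\bullet$ to $\CA$, and an element $\tau$ of $\CA$ of homological degree $1$ and positive order. Put $\nabla=d+\ad\tau$ and:
$$
\Xi=\nabla\psi-\psi\delta,\qquad\xi=w+d\tau+\tau^2-\psi(c).
$$
The map $\Xi$ is a derivation along $\psi$, so it is determined by its restriction to $F$. Since $w$ is closed and central, we have:
\begin{equation}
\label{eqn:bianchi2}
\nabla\xi=-\Xi(c)-\psi(\omega),\qquad\nabla\Xi+\Xi\delta=(\ad\xi)\psi-\psi\Omega.
\end{equation}

Suppose that $\omega,\xi,\Omega,\Xi$ vanish in orders less than $r$. By \eqref{eqn:bianchi} and \eqref{eqn:bianchi2}, $d\omega_r=0$ and $d\xi_r=-\psi_0\omega_r$. So $(\omega_r,\xi_r)$ is a cycle in the cone of $\HOM(\one,F^\bullet)\to\HOM(\one,\CA)$, which is acyclic. Changing $(c_r,\tau_r)$ changes this cycle by an arbitrary boundary, so we can arrange $\omega_r=\xi_r=0$. For $r=1$ we do so with $c_1=\sum\phi_ay_a$, using the homotopies of Definition \ref{def:model}.

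The same identities now give $[d,\Omega_r]=0$ and $[d,\Xi_r]=-\psi_0\Omega_r$. So the restriction of $(\Omega_r,\Xi_r)$ to $F$ is a cycle in the acyclic cone of $\HOM(F,F^\bullet)\to\HOM(F,\CA)$. Changing $(\delta_r,\psi_r)$ makes it vanish. This does not affect $\omega$ and $\xi$ in orders $\le r$, because $c$ has no constant term. By induction we obtain a curved deformation, which completes the proof of Theorem \ref{thm:criterion}. \qed

\subsection{Proving Theorem \ref{thm:parity}}
A curved deformation for a longer list of eigenmaps gives one for the original list, by setting the additional $y_a$ to zero. So we may assume that $\alpha_0,\ldots,\alpha_n$ have no nonzero common annihilator in $R$. Let $y_i$ be the variable that corresponds to $z_i$.

\begin{lemma}
\label{lem:regular}
The element $\sum_i\alpha_iy_i$ is not a zero divisor for right multiplication on $R[y]$.
\end{lemma}

\begin{proof}
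By Lemma \ref{lem:sigma}, a product of three eigenmaps is invariant under cyclic permutations. So a longer product is invariant under even permutations, and under all permutations if some factor is repeated. Hence $\alpha_i\alpha_j-\alpha_j\alpha_i$ is killed by every product of $n+1$ of the eigenmaps, and is therefore zero. Thus $R$ is a right module over the commutative ring generated by the $\alpha_i$.

Suppose that $b\cdot\sum\alpha_iy_i=0$. After inverting $\alpha_i$, the second factor is a polynomial in $y_i$ with invertible leading coefficient. So the coefficients of $b$ are killed by a power of each $\alpha_i$, and therefore vanish.
\end{proof}

We now solve \eqref{eqn:mc} by induction. Suppose that $\omega$ and $\Omega$ vanish in orders less than $r$. By \eqref{eqn:bianchi}, $d\omega_r=0$. For $r=1$ we have $\omega_1=0$. For $r\ge2$ the coefficients of $\omega_r$ have the odd degree $3-2r$, so by (i) we can choose $c_r$ with $\omega_r=0$.

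The second identity in \eqref{eqn:bianchi} now gives $[d,\Omega_r]=0$. Since $F$ is invertible, the class of $\Omega_r|_F$ can be written as $b\otimes F$ with $b\in R[y]$. In order $r+1$, the first identity in \eqref{eqn:bianchi} reads $d\omega_{r+1}=\Omega_r(c_1)$. A derivation vanishes on the elements $x_j$ of $F^0$, so passing to cohomology gives:
$$
b\cdot\sum_i\alpha_iy_i=0.
$$
By Lemma \ref{lem:regular}, $b=0$. So we can choose $\delta_r$ with $\Omega_r=0$, and this does not affect $\omega$ in orders $\le r$. \qed

\subsection{The full twist}

\begin{proof}[Proof of Corollary \ref{cor:ft}]
Let $\Gamma$ be generated by the grading shift and $[2]$. The eigenvalues of \cite{EH2} belong to this group. The complex $\FT$ is invertible, so it remains to check (i) and (ii).

Let $J\subset\CC[x_1,\ldots,x_r,u_1,\ldots,u_r]$ be the ideal generated by the polynomials which are antisymmetric under the diagonal action of $S_r$. By \cite{EH3,Hog}, the graded space $\Hom(\one,\FT^k)$ is concentrated in even homological degrees for all $k\geq 0$, which is (i). By \cite[Corollary 1.6]{GH}, taken in Hochschild degree zero, there is an isomorphism of algebras:
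$$
R\cong\bigoplus_{k\ge0}J^k/(u)J^k.
$$
Haiman \cite{H1,H2} proved that each $J^k$ is free over $\CC[u]$. He also proved that on the isospectral Hilbert scheme $X=\mathrm{Proj}\bigoplus J^k$, the bundle $\CO(k)$ has global sections $J^k$ and no higher cohomology, for $k\ge0$. So $X$ is flat over $\CC[u]$, and the Koszul complex of $u_1,\ldots,u_r$ gives:
$$
R_k=H^0(X_0,\CO(k)),\qquad X_0=\{u=0\}\subset X.
$$
The $A$--module $R_1=J/(u)J$ has a finite set of homogeneous generators, and they generate the line bundle $\CO(1)$ on $X_0$. A section of $\CO(k)$ which is killed by all of them is zero. This is (ii), and Theorem \ref{thm:parity} applies with $A_0=A$.
\end{proof}

\end{document}
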